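# Smooth versus formal deformations of coisotropic submanifolds in Jacobi manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lê, Oh, Tortorella and Vitagliano showed that the formal deformations of a coisotropic submanifold $S$ of a Jacobi manifold are governed by an $L_\infty$-algebra. We study how far this algebra governs smooth deformations. Its Maurer–Cartan equation describes the actual coisotropic sections as soon as the Jacobi structure is analytic along one transversal through $S$. This condition is empty if $S$ is itself transverse to the characteristic leaves. For compact $S$, and with no analyticity, $H^2=0$ implies smooth unobstructedness if the deformation complex is elliptic, and $H^1=0$ implies rigidity if it splits tamely. Both implications fail without these hypotheses. We construct compact coisotropic submanifolds of contact and of symplectic manifolds with $H^2=0$ whose generic infinitesimal deformation is tangent to no smooth deformation, and a symplectic example with $H^1=0$ which is not rigid.

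## 1. Introduction

Oh and Park [OP] described the deformations of a coisotropic submanifold $S$ of a symplectic manifold by an $L_\infty$-algebra. Cattaneo and Felder [CF] constructed this algebra in the Poisson case, and Lê, Oh, Tortorella and Vitagliano [LOTV] in every Jacobi manifold. By the main result of [LOTV], it governs the formal deformation problem. In particular, $S$ is formally unobstructed if the second cohomology $H^2$ of its deformation complex vanishes, and infinitesimally rigid if $H^1$ vanishes.

Less is known about smooth deformations. The Maurer–Cartan series describes them if the Jacobi structure is fiber-wise entire [SZ, LOTV]. The larger BFV-complex encodes them in general [Sch, LTV], but does not by itself produce solutions. The obstructed examples in [Z, OP, Ki, To, LOTV] are already formally obstructed. For the compact Lagrangian submanifolds of log-symplectic manifolds studied in [GZ], formal and smooth unobstructedness coincide. Rigidity and unobstructedness have also been proved for deformations with fixed characteristic foliation [To, G1, GT].

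Our first aim is to pass from formal to smooth deformations without assuming that the Jacobi structure is fiber-wise entire. We show that analyticity is needed only along a transversal (Theorem 3.2), hence not at all when $S$ is transverse to the characteristic leaves (Corollary 3.3). For compact $S$ in an arbitrary smooth Jacobi manifold, we give a finite-dimensional obstruction map when the deformation complex is elliptic (Theorem 3.5). We also prove rigidity when the complex splits tamely in degree one (Theorem 3.7).

One would like to have these conclusions for every compact $S$, in the following form.

- **(U)** If $H^2=0$, every infinitesimal coisotropic deformation is tangent to a smooth one.
- **(R)** If $H^1=0$, every coisotropic submanifold $C^\infty$-close to $S$ is Hamiltonian isotopic to $S$.

Our second and principal aim is to disprove both statements. Statement (U) fails in contact and in symplectic manifolds, for an open dense set of infinitesimal deformations (Theorem 5.1). Statement (R) fails in symplectic manifolds (Theorem 5.3). In these examples the Maurer–Cartan equation is quadratic and describes the coisotropic sections exactly, so the failure is not caused by divergence of the Maurer–Cartan series. We know of no earlier counterexample to either statement in these geometries. We do not decide whether (R) holds in contact manifolds.

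The paper is arranged as follows. Section 2 fixes notation and Section 3 contains the positive results. Section 4 relates coisotropic deformations to deformations of group actions, and Section 5 presents the two examples. Appendix A computes the cohomology of the group used in the first example. Appendix B proves Theorem 3.7.

## 2. Coisotropic submanifolds and their deformation complex

Here we recall what is needed from [LOTV, §§3–4], whose notation we keep, and we derive a Bianchi identity (Lemma 2.1).

Let $S$ be a closed coisotropic submanifold of a Jacobi manifold $(M,L,J)$. Put $\ell=L|_S$ and $\Omega^k=\Gamma(\wedge^kN_\ell S\otimes\ell)$. A fat tubular neighborhood identifies a neighborhood of $S$ with the normal bundle $\pi:NS\to S$, and $L$ with $\pi^*\ell$. It determines a projection $P$ from multi-derivations onto $\Omega^\bullet$, a right inverse $I$ of $P$, and the multi-brackets
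$$\mathfrak m_k(\xi_1,\dots,\xi_k)=P[\cdots[J,I\xi_1],\dots,I\xi_k].$$
Put $\delta=-\mathfrak m_1$. Up to sign, $(\Omega^\bullet,\delta)$ is the de Rham complex of the Lie algebroid $N_\ell^*S$ with values in $\ell$. We denote its cohomology by $H^\bullet$. For $\lambda\in\Omega^0$, the normal component along $S$ of the Hamiltonian vector field $X_{\pi^*\lambda}$ is $\delta\lambda$.

For $s\in\Omega^1=\Gamma(NS)$, put $J_s=\exp I(-s)_*J$ and $\mathcal M(s)=P(J_s)$. Then $s$ is coisotropic if and only if $\mathcal M(s)=0$. In vector bundle coordinates $(x^i,y^a)$, the components of $\mathcal M(s)$ are, up to a constant factor,
$$J^{ab}-J^{ai}\partial_is^b+J^{bi}\partial_is^a+J^{ij}\partial_is^a\partial_js^b, \tag{2.1}$$
with the coefficients of $J$ evaluated at $(x,s(x))$. The Maurer–Cartan series
$$MC(-s)=\sum_{k\ge1}\frac1{k!}\mathfrak m_k(-s,\dots,-s)$$
is the Taylor series of $t\mapsto\mathcal M(ts)$ at $0$, evaluated at $t=1$. In particular
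$$\mathcal M(s)=\delta s+R(s),$$
where $R$ is a first order operator vanishing to second order in $j^1s$.

A *smooth coisotropic deformation* is a smooth path of coisotropic sections starting at $0$. A *formal* one is a series $s(\varepsilon)\in\varepsilon\Omega^1[[\varepsilon]]$ with $MC(-s(\varepsilon))=0$. The *infinitesimal* ones form the space $Z^1=\Omega^1\cap\ker\delta$. If $H^2=0$, every element of $Z^1$ prolongs to a formal deformation [LOTV, Corollary 4.12].

**Lemma 2.1.** *Put $\delta_s\xi=-P[J_s,I\xi]$. Then $\delta_s\mathcal M(s)=0$. Moreover, $\delta_s-\delta$ is a first order linear operator whose coefficients are $O(|j^1s|)$.*

*Proof.* Apply the identity $P[a,b]=P[IPa,b]+P[a,IPb]$ to $[J_s,J_s]=0$. This gives $P[J_s,IPJ_s]=0$. The coefficients of $J_s$ depend smoothly on $j^1s$, and the bracket with $I\xi$ differentiates them only along the fibers. ∎

## 3. Smooth coisotropic deformations in Jacobi manifolds

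This section contains three results in which $J$ is not assumed to be fiber-wise entire. They concern the Maurer–Cartan series (Theorem 3.2), the realization of formal deformations (Theorem 3.5), and rigidity (Theorem 3.7).

### 3.1. Convergence of the Maurer–Cartan series

Let $\widetilde M=L^*\setminus0$, a principal $\mathbb R^\times$-bundle over $M$. The bracket $J$ corresponds to a homogeneous Poisson structure $\Pi$ on $\widetilde M$, and a tilde will denote preimages in $\widetilde M$. Fat tubular neighborhoods of $S$ correspond to equivariant tubular neighborhoods $\widetilde S\times_SNS$ of $\widetilde S$.

A submanifold $T\subset M$ is a *transversal* if it is transverse to all characteristic leaves. Equivalently, $\widetilde T$ is transverse to the symplectic leaves of $\Pi$. In this case the graph of $\Pi$ pulls back to a Dirac structure $\mathcal D_T$ on $\widetilde T$.

**Definition 3.1.** A function on a vector bundle is *fiber-wise analytic* if, near each point of the zero section, it extends to a smooth function of $(x,y)$, with $y$ complex, which is holomorphic in $y$. A tensor is fiber-wise analytic if its components are. A Dirac structure is fiber-wise analytic if it has local frames with such components.

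**Theorem 3.2.** *Suppose that $S$ lies in a transversal $T$, and that $\mathcal D_T$ is fiber-wise analytic for some fat tubular neighborhood of $S$ in $T$. Then $J$ is fiber-wise analytic for some fat tubular neighborhood of $S$ in $M$. For this choice, the zero section has a neighborhood $U$ such that $MC(-s)$ converges point-wise to $\mathcal M(s)$ for every section $s$ with values in $U$. Such a section is therefore coisotropic if and only if $MC(-s)=0$.*

*Proof.* Shrink $T$ to the given tubular neighborhood $N_TS$, and shrink $M$ so that $T$ is closed.

We use the normal form of Bursztyn, Lima and Meinrenken [BLM, §§2, 3, 5]. There is a $1$-form $\alpha$, vanishing along $\widetilde T$, such that $\Pi^\sharp\alpha$ is Euler-like along $\widetilde T$. This vector field determines a tubular neighborhood $p:\widetilde\nu\to\widetilde T$ on which
$$\operatorname{graph}\Pi=(p^!\mathcal D_T)^{d\beta},\qquad \beta=\pm\int_0^1\tau^{-1}\kappa_\tau^*\alpha\,d\tau .$$
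Here $\kappa_\tau$ is scalar multiplication in $\widetilde\nu$, the exponent denotes a gauge transformation, and the sign depends on conventions. Since $\mathbb R^\times$ acts properly, $\alpha$ can be chosen homogeneous. Then the tubular neighborhood is equivariant and $\beta$ is homogeneous.

The normal bundle $\nu$ of $T$ is isomorphic to the pull-back of $\nu|_S$. Hence we can identify $\widetilde\nu$ with
$$\widetilde S\times_S(N_TS\oplus\nu|_S)\cong\widetilde S\times_SNS$$
in such a way that $p$ is a linear projection. Then $\mathcal D=p^!\mathcal D_T$ is fiber-wise analytic over $\widetilde S$.

Let $m_\tau$ be scalar multiplication in $NS$. Let $\beta'$ be the Taylor polynomial of degree two of $\tau\mapsto m_\tau^*\beta$, evaluated at $\tau=1$. The form $\beta'$ is homogeneous and fiber-wise polynomial, and both $\beta'-\beta$ and its differential vanish along $\widetilde S$.

Put $\beta_t=\beta+t(\beta'-\beta)$ for $t\in[0,1]$. On an invariant neighborhood of $\widetilde S$, the Dirac structure $\mathcal D^{d\beta_t}$ is the graph of a homogeneous Poisson structure $\Pi_t$. By Moser's argument, the flow of $\pm\Pi_t^\sharp(\beta'-\beta)$ carries $\Pi$ to $\Pi_1$. This vector field is invariant and vanishes along $\widetilde S$. So its flow is equivariant and exists up to time one near $\widetilde S$.

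The graph of $\Pi_1$ has fiber-wise analytic frames whose covector parts are bases along $\widetilde S$. Inverting the matrix of covector parts shows that $\Pi_1$ is fiber-wise analytic. Finally, a germ of fat tubular neighborhood extends to a global one. This proves the first assertion.

Choose $U$ so that, for $(x,y)\in U$, the coefficients of $J$ at $(x,ty)$ extend holomorphically to $|t|<2$. By (2.1), the same then holds for $t\mapsto\mathcal M(ts)(x)$. Its Taylor series therefore converges to it at $t=1$. ∎

For $T=S$ the analyticity assumption is empty.

**Corollary 3.3.** *The conclusions of Theorem 3.2 hold for every closed coisotropic submanifold transverse to the characteristic leaves. In particular they hold for every closed coisotropic submanifold of a contact manifold, regular or not.*

**Remark 3.4.** For $T=M$, Theorem 3.2 is the local form of the criterion in [SZ] and [LOTV, Corollary 4.15]. Regular coisotropic submanifolds of contact manifolds are treated in [LOTV, §5]. The normal form around transversals was extended to Dirac–Jacobi structures in [Sn], and a Gotay-type theorem for the Poisson case with $T=S$ is in [G2]. Some hypothesis is unavoidable, because the $\mathfrak m_k$ depend only on the infinite jet of $J$ along $S$.

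### 3.2. Realization of formal deformations

The symbol of $\delta$ at a covector is, up to sign, exterior multiplication by its pull-back under the anchor $N_\ell^*S\to TS$. So $(\Omega^\bullet,\delta)$ is elliptic when the anchor is onto. This is the case for Lagrangian or Legendrian submanifolds of a characteristic leaf. The following argument is modeled on Kuranishi's [Ku].

**Theorem 3.5.** *Let $S$ be compact, with surjective anchor. Then $H^2$ is finite-dimensional, and the coisotropic sections near $0$ are parametrized by the zeros of a smooth map $\kappa$ from a neighborhood of $0$ in $Z^1$ to $H^2$. The Taylor series of $\kappa$ is determined by the $\mathfrak m_k$. If $H^2=0$, every formal coisotropic deformation is the Taylor series of a smooth one.*

*Proof.* Hodge theory gives $1=\mathsf H+\delta\mathsf h+\mathsf h\delta$. Here $\mathsf H$ is the harmonic projection, and $\mathsf h=\delta^*G$ has order $-1$, where $G$ is the Green operator of the Laplacian $\Delta$. Put
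$$K(s)=s+\mathsf hR(s).$$
For large $m$, this is a smooth map of the Sobolev space $W^{m,2}$ with $DK(0)=1$. Hence it is a local diffeomorphism at $0$.

If $u=K(s)$, then $\Delta s+\delta^*R(s)=\Delta u$. For small $s$, this equation and its linearization are elliptic. Thus $s$ is smooth whenever $u$ is, and $DK(s)$ is then invertible on all higher Sobolev spaces. It follows that $K$ is a local diffeomorphism of $\Omega^1$.

We have $\delta K(s)=\delta\mathsf h\mathcal M(s)$. So a coisotropic section satisfies
$$\delta K(s)=0,\qquad \mathsf H\mathcal M(s)=0 .$$
Conversely, assume these two equations and put $\xi=\mathcal M(s)$. By Lemma 2.1,
$$\xi=\mathsf h\delta\xi=\mathsf h(\delta-\delta_s)\xi .$$
Hence $\|\xi\|_{W^{1,2}}\le C\|s\|_{C^1}\|\xi\|_{W^{1,2}}$, and $\xi=0$ if $s$ is small. We can therefore take $\kappa=\mathsf H\circ\mathcal M\circ K^{-1}$.

Now let $H^2=0$, and let $s(\varepsilon)$ be a formal coisotropic deformation. The formal series $K(s(\varepsilon))$ has coefficients in $Z^1$. By Borel's lemma it is the Taylor series of a smooth path $u_t$ in $Z^1$. Then $K^{-1}(u_t)$ is the required deformation. ∎

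### 3.3. Rigidity

Let $S$ be compact, and let $\|\cdot\|_k$ denote $C^k$-norms.

**Definition 3.6.** The deformation complex *splits tamely in degree one* if there are linear maps $h_1:\Omega^1\to\Omega^0$, $h_2:\Omega^2\to\Omega^1$ and an integer $r\ge0$ such that
$$\delta h_1+h_2\delta=1,\qquad \|h_i\xi\|_k\le C_k\|\xi\|_{k+r}\quad\text{for all }k .$$

By Hodge theory, this holds when the anchor is onto and $H^1=0$.

**Theorem 3.7.** *Let $S$ be a compact coisotropic submanifold of any Jacobi manifold, and suppose that its deformation complex splits tamely in degree one. Then there is $l$ such that every sufficiently $C^l$-small coisotropic section is carried to the zero section by a compactly supported Hamiltonian isotopy.*

The proof is given in Appendix B.

**Remark 3.8.** Results of this type are known for Poisson structures [Ma] and for group actions [Fi]. Theorem 3.7 makes no assumption on the characteristic foliations of $S$ or of its deformations, and these may be singular. The rigidity theorem of [GT] instead concerns paths of regular coisotropic submanifolds of a contact manifold with constant foliation.

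## 4. The contact and the symplectic case

Both examples are suspensions of group actions. In this section we describe their coisotropic sections (Lemma 4.1) and the holonomy of those sections.

Let $N$ be a closed manifold with a symplectic form $\omega$ or a contact form $\alpha$, and put $V=C^\infty(N)$.

- In the symplectic case, define $X_f$ by $\iota_{X_f}\omega=-df$, and put $\{f,g\}=X_fg$.
- In the contact case, let $X_f$ be the contact vector field with $\alpha(X_f)=f$, and put $\{f,g\}=X_fg-gX_1f$.

In both cases $[X_f,X_g]=X_{\{f,g\}}$.

Let $B$ be a closed connected manifold with universal cover $\widehat B$ and fundamental group $\Gamma$. Let $\rho_0$ be an action of $\Gamma$ on $N$ preserving $\omega$ or $\alpha$. Put
$$M=(T^*\widehat B\times N)/\Gamma,\qquad S=(\widehat B\times N)/\Gamma .$$
Equip $M$ with the symplectic form $\omega-d\vartheta$ or the contact form $\alpha-\vartheta$, where $\vartheta=\sum p_i\,dq^i$. Then $S$ is compact and coisotropic, and it is regular in the contact case. Its characteristic leaves are the images of the slices $\widehat B\times\{\mathrm{pt}\}$, and $M=NS$.

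The deformation complex is, up to sign, the leaf-wise de Rham complex. This is the complex of equivariant $V$-valued forms on $\widehat B$. Therefore
$$H^1=H^1(\Gamma,V),\qquad\text{and}\qquad H^2=H^2(\Gamma,V)\ \text{ if }\pi_2(B)=0. \tag{4.1}$$
The first isomorphism is induced by the period cocycle $z_s(\gamma)=-\int_{q_0}^{\gamma q_0}s$.

**Lemma 4.1.** *A section $s=\sum s_i\,dq^i$ is coisotropic if and only if*
$$F_{ij}:=\partial_is_j-\partial_js_i+\{s_i,s_j\}=0 .$$
*The characteristic distribution of its graph is then spanned by the commuting vector fields $D_i=\partial_i+X_{s_i}$.*

*Proof.* The graph is coisotropic exactly when its characteristic distribution has rank $\dim B$. In the symplectic case the induced form is $\omega_s=\omega-d(\sum s_idq^i)$, and
$$\iota_{D_i}\omega_s=-\sum_jF_{ij}\,dq^j .$$
In the contact case the induced form is $\theta_s=\alpha-\sum s_idq^i$, and
$$\theta_s(D_i)=0,\qquad \iota_{D_i}d\theta_s=(X_1s_i)\theta_s-\sum_jF_{ij}\,dq^j .$$
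The $D_i$ are complementary to $TN$, respectively to $\ker\alpha$ inside $\ker\theta_s$. On these subspaces $\omega_s$, respectively $d\theta_s$, is non-degenerate. So the rank is $\dim B$ exactly when $F=0$. Finally, $[D_i,D_j]=X_{F_{ij}}$. ∎

For a coisotropic section, transport along the $D_i$ from $q_0$ to $q$ is a symplectomorphism or contactomorphism $\Phi(q)$ of $N$. The formula
$$\rho(\gamma)=\Phi(\gamma q_0)^{-1}\rho_0(\gamma)$$
defines the *holonomy action* of $\Gamma$. A smooth coisotropic deformation with initial velocity $s$ thus gives a smooth family of actions $\rho_t$, and
$$\frac d{dt}\Big|_{t=0}\rho_t(\gamma)=X_{z_s(\gamma)}\qquad\text{whenever }\rho_0(\gamma)=\mathrm{id}. \tag{4.2}$$

## 5. Two examples

We now disprove (U) and (R). Hence the additional hypotheses in Theorems 3.5 and 3.7 cannot be omitted.

### 5.1. A formally unobstructed, smoothly obstructed submanifold

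**Theorem 5.1.** *There are a compact regular coisotropic submanifold of a contact manifold, and a compact coisotropic submanifold of a symplectic manifold, with the following properties.*

1. *$H^2=0$, so every infinitesimal coisotropic deformation prolongs to a formal one.*
2. *There is an open dense subset of $Z^1$ no element of which is tangent to a smooth coisotropic deformation.*

The construction forces a certain diffeomorphism to have a square root. Formal square roots near the identity always exist, whereas smooth ones will be excluded by the next lemma. Its trace computation is the one behind Chambers' relation for the almost Mathieu operator [Ch].

**Lemma 5.2.** *Let $n$ be even, and let $\zeta$ be a primitive $n$-th root of unity. Let $f$ be an automorphism of the real vector bundle $S^1\times\mathbb C$ of the form*
$$f(u,v)=(\zeta u,\ \mu_1v'+\nu_1\overline{v'}),\qquad v'=\mu_2v+\nu_2u\bar v,$$
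*with complex constants $\mu_j,\nu_j$ such that $\nu_1\nu_2\ne0$. Then $f$ is not the square of a vector bundle automorphism.*

*Proof.* In the coordinates $(v,\bar v)$, the matrix of $f$ over $u$ is
$$A(u)=\begin{pmatrix}\mu_1&\nu_1\\ \bar\nu_1&\bar\mu_1\end{pmatrix}\begin{pmatrix}\mu_2&\nu_2u\\ \bar\nu_2u^{-1}&\bar\mu_2\end{pmatrix}.$$
The coefficient of $u$ in $A(u)$ is triangular, with eigenvalues $0$ and $\bar\nu_1\nu_2$.

The trace of $f^n$ on the fiber over $u$ is $g(u)=\operatorname{tr}A(\zeta^{n-1}u)\cdots A(u)$. This is a real trigonometric polynomial of degree at most $n$, invariant under $u\mapsto\zeta u$. Hence
$$g(u)=g_0+2\operatorname{Re}\big(\zeta^{n(n-1)/2}(\bar\nu_1\nu_2)^nu^n\big).$$
So $g$ has exactly $n$ maximum points, and $f$ permutes them in an $n$-cycle.

A square root of $f$ commutes with $f^n$. Its base map therefore preserves $g$ and permutes these points. But an $n$-cycle is an odd permutation, so it is not a square. ∎

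*Proof of Theorem 5.1.* **Step 1: the action.** Let $\Lambda\subset SU(4)$ be the group of matrices with entries in $\mathbb Z[i,1/5]$. Put
$$\sigma=\operatorname{diag}(1,-1,i,i),\qquad F_0=\langle-1,\sigma\rangle\subset\Lambda,$$
$$F=F_0\times F_0,\qquad\Lambda_1=\Lambda\times F_0,\qquad\Lambda_2=F_0\times\Lambda,$$
and
$$\Gamma=\big\langle\,\Lambda\times\Lambda,\ b_1,\ b_2,\ c\ \big|\ [b_1,\Lambda_1]=[b_2,\Lambda_2]=[c,F]=1,\ \ c^2=b_1b_2\,\big\rangle. \tag{5.1}$$
Let $SU(4)\times SU(4)$ act on $W=\operatorname{Mat}_4(\mathbb C)\oplus\mathbb C^4$ by
$$(g_1,g_2)(Z,w)=(g_1Zg_2^{T},\,g_2w).$$
In the contact case, let $N$ be the unit sphere of $W$ with its standard contact form. In the symplectic case, let $N=\mathbb P(\mathbb C\oplus W)$ with the Fubini–Study form, and view $W$ as an affine chart.

Let $\rho_0$ be the resulting isometric action of $\Lambda\times\Lambda$, extended to $\Gamma$ by letting $b_1,b_2,c$ act trivially. Proposition A.1 provides a closed manifold $B$ with $\pi_1(B)=\Gamma$ and $\pi_2(B)=0$, and shows that $H^2(\Gamma,V)=0$. By (4.1), the suspension $S$ satisfies assertion 1.

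**Step 2: an invariant plane bundle.** The vectors of $W$ fixed by $(\sigma,1)$ and $(1,\sigma)$ are those of the form $(z_1e_1e_1^T,z_2e_1)$. They determine a component $N'$ of the fixed set of these two elements in $N$. It is $S^3$ in the contact case and $\mathbb{CP}^2$ in the symplectic case.

On $N'$, the element $(-1,-1)$ acts by $(z_1,-z_2)$, and $\epsilon=(-1,1)$ acts by $(-z_1,z_2)$. Let $Y=\{z_2=0\}\subset N'$, which is a circle or a $2$-sphere. Let $E$ be its normal bundle in $N'$. Over the circles
$$C_r=\{|z_1|=r,\ z_2=0\}$$
we trivialize $E$ by $v=dz_2$. In the contact case only $r=1$ occurs.

A diffeomorphism close to the identity which commutes with $F$ preserves $N'$ and $Y$, and so acts on $E$. In the symplectic case it also fixes the two poles of $Y$, because they are the fixed points of $\epsilon$ in $Y$.

Let $\phi_j$ be such a diffeomorphism which commutes with $\Lambda_j$. In the symplectic case, assume also that it preserves an area form on $Y$. Since $\Lambda$ is dense in $SU(4)$, the map $\phi_j$ commutes with the subgroup $\{\operatorname{diag}(e^{i\varphi},e^{-i\varphi},1,1)\}$ of the $j$-th factor. This circle acts on $N'$ by
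$$(e^{i\varphi}z_1,z_2)\ \text{ if } j=1,\qquad (e^{i\varphi}z_1,e^{i\varphi}z_2)\ \text{ if } j=2 .$$
Hence $\phi_j$ permutes the circles $C_r$. It preserves each of them, since in the symplectic case it preserves the enclosed area. Put $u=z_1^2/r^2$. Equivariance shows that the actions on $E|_{C_r}$ are
$$\phi_1(z_1,v)=(e^{i\theta_1}z_1,\ \mu_1v+\nu_1\bar v),\qquad \phi_2(z_1,v)=(e^{i\theta_2}z_1,\ \mu_2v+\nu_2u\bar v), \tag{5.2}$$
where $\theta_j,\mu_j,\nu_j$ depend only on $r$, and $\theta_j$ is small. Put $\theta=\theta_1+\theta_2$.

**Step 3: the open dense set.** For $s\in Z^1$, put $H_j=z_s(b_j)$. The cocycle identity shows that $H_j$ is $\Lambda_j$-invariant. Conversely, every pair of such invariant functions occurs. Indeed, the assignment
$$z|_{\Lambda\times\Lambda}=0,\qquad z(b_j)=H_j,\qquad z(c)=\tfrac12(H_1+H_2)$$
is compatible with (5.1), and coboundaries vanish on $b_j$.

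Apply (5.2) to the flows of $X_{H_1}$ and $X_{H_2}$, and differentiate at time zero. This gives smooth functions $\dot\theta(r)$, $\dot\nu_1(r)$, $\dot\nu_2(r)$, which depend linearly and continuously on $s$. Let $\mathcal O\subset Z^1$ be defined by
$$\dot\nu_1(1)\neq0,\qquad\dot\nu_2(1)\ne0,\qquad\dot\theta(1)\ne0,$$
together with $\frac{d\dot\theta}{dr}(1)\ne0$ in the symplectic case. The set $\mathcal O$ is open. To see that it is dense, it suffices to check that none of these linear functionals vanishes identically.

Consider the following invariant functions. In the symplectic case we multiply them by a compactly supported function of $|Z|^2+|w|^2$ equal to $1$ near $C_1$.

- The function $H_1=\operatorname{Re}w_1^2$ restricts to $\operatorname{Re}\bar z_2^{\,2}$ on $N'$. Its vector field vanishes on $Y$, and acts on $E|_{C_1}$ by a non-zero multiple of $v\mapsto i\bar v$. So $\dot\nu_1(1)\ne0$.
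- The function $H_2=\operatorname{Re}\big((Z\bar w)_1^2\big)$ restricts to $\operatorname{Re}(z_1^2\bar z_2^{\,2})$. In the same way, $\dot\nu_2(1)\ne0$.
- The function $H_1=|Z|^2$ restricts to $|z_1|^2$, and with $H_2=0$ it gives $\dot\theta(1)\ne0$. In the symplectic case, $\dot\theta(r)$ is a non-zero multiple of $(1+r^2)^2$ near $r=1$.

**Step 4: straightening a deformation.** Suppose that some $s\in\mathcal O$ is tangent to a smooth coisotropic deformation, with holonomy $\rho_t$.

The group $\Lambda\times\Lambda$ has property (T). By Fisher and Margulis [FM, Theorem 1.1], a smooth isometric action of such a group on a compact manifold is locally rigid. That is, every $C^\infty$-close action is conjugate to it by a smooth diffeomorphism close to the identity. So, for small $t$, there are diffeomorphisms $h_t$, tending to the identity in $C^3$, such that
$$\rho_t'=h_t^{-1}\rho_th_t\quad\text{agrees with }\rho_0\text{ on }\Lambda\times\Lambda .$$
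In the symplectic case, $\rho_t'$ preserves $h_t^*\omega$, which restricts to an area form on $Y$.

Thus Step 2 applies to $\phi_j=\rho_t'(b_j)$. Write $\theta_t(r)$ and $\nu_{j,t}(r)$ for the resulting data. By (4.2), and since $\rho_0(b_j)=\mathrm{id}$, we have in the $C^1$-norm
$$\phi_j=\mathrm{id}+t\,h_t^*X_{H_j}+O(t^2)=\mathrm{id}+tX_{H_j}+o(t).$$
Hence, uniformly for $r$ near $1$,
$$\theta_t(r)=t\dot\theta(r)+o(t),\qquad\nu_{j,t}(r)=t\dot\nu_j(r)+o(t). \tag{5.3}$$
In particular $\nu_{1,t}(r)\nu_{2,t}(r)\ne0$ for small $t>0$ and $r$ near $1$.

Put $f=\phi_1\phi_2$ and $\psi=\rho_t'(c)$. Then $\psi^2=f$. Also $\psi$ is close to the identity and commutes with $F$, so it acts on $E$.

**Step 5: a resonant circle.** We claim that there are arbitrarily small $t>0$, a radius $r$ near $1$, and an even $n$, such that
$$|\theta_t(r)|=\pi/n,\qquad \psi(C_r)=C_r .$$

In the contact case $C_1=Y$ is preserved by $\psi$. The circle $h_t(Y)$ is the fixed set of the finite group generated by $(\sigma,1)$, $(1,\sigma)$ and $(-1,-1)$, acting through $\rho_t$. Smooth deformations of a finite group action on a compact manifold are smoothly trivial [PS], so this circle depends smoothly on $t$. The rotation number of $\rho_t(b_1b_2)$ on it is $\theta_t(1)/2\pi$. Therefore $\theta_t(1)$ is continuous in $t$. The claim follows from (5.3) and the intermediate value theorem.

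In the symplectic case, choose a short interval $[r_-,r_+]$ around $1$ on which $\dot\theta$ is strictly monotone and $\dot\theta\,\dot\nu_1\dot\nu_2\ne0$. By (5.3), the numbers $|\theta_t(r_\pm)|$ and the distance between them are all comparable to $t$. In this range, consecutive numbers $\pi/n$ with $n$ even are only $O(t^2)$ apart. So for small $t$, one of them lies strictly between $|\theta_t(r_-)|$ and $|\theta_t(r_+)|$.

Let $r$ be the first point of the interval at which this value is attained. Then $r$ is a limit of radii $r'$ with $\theta_t(r')/\pi$ irrational. Each such $C_{r'}$ is the closure of an $f$-orbit. Since $\psi$ commutes with $f$, the set $\psi(C_{r'})$ is the closure of an infinite $f$-orbit, and hence is a circle of the same family. It encloses the same area as $C_{r'}$, so it equals $C_{r'}$. Passing to the limit gives $\psi(C_r)=C_r$, and the claim is proved.

Finally, $f$ and $\psi$ commute with $\epsilon$. They therefore descend to the quotient $E|_{C_r}/\epsilon=S^1\times\mathbb C$, with coordinates $(u,v)$. By (5.2), $f$ has the form in Lemma 5.2, with $\zeta=e^{\pm2\pi i/n}$. This contradicts $f=\psi^2$. ∎

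### 5.2. An infinitesimally rigid submanifold which is not rigid

**Theorem 5.3.** *There is a compact coisotropic submanifold $S$ of a symplectic manifold $M$ with $H^1=0$, and a sequence of coisotropic sections $s_n\to0$ in $C^\infty$, such that no symplectomorphism of $M$ homotopic to the identity maps $S$ onto the graph of any $s_n$.*

The proof uses the classical branching of irreducible representations of the trefoil group from abelian ones [Kl]. Liouville numbers were used for a different purpose, to produce formal obstructions, in [Ki].

*Proof.* **Step 1: the action.** Choose an irrational number $a$ and integers $k_n\ge n$ such that the fractional part of $k_na$ lies in $(\frac16,\frac16+k_n^{-n})$. By Baire's theorem, a residual set of $a$ admits such a sequence.

Let $N=T^2\times S^2$, with points $(x,y,\xi)$ and the product symplectic form. Let $\Sigma=\mathbb Z^3\rtimes\{\pm1\}$ act on the factor $T^2=\mathbb R^2/\mathbb Z^2$ as follows. The generators $e_1,e_2,\tau$ of $\mathbb Z^3$ translate by $(\sqrt2,0)$, $(0,\sqrt2)$ and $(0,a)$, and $-1$ acts by $-\mathrm{id}$. Put
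$$\Gamma=\langle\,\Sigma,\ \tau'\mid\tau\tau'\tau=\tau'\tau\tau'\,\rangle,\qquad\rho_0(\tau')=\rho_0(\tau).$$
Let $B$ be a closed manifold with fundamental group $\Gamma$, and let $S\subset M$ be the suspension.

**Step 2: vanishing of $H^1$.** Write $V=C^\infty(S^2)\oplus V'\oplus V''$. Here $V'$ consists of the functions with zero average in $x$, and $V''$ of the functions independent of $x$ with zero average in $y$.

Since $\sqrt2$ is Diophantine, $e_1-1$ is invertible on $V'$ and $e_2-1$ is invertible on $V''$. Central elements act trivially on group cohomology, so these two summands contribute nothing to $H^1(\mathbb Z^3,V)$. Thus
$$H^1(\mathbb Z^3,V)=\operatorname{Hom}(\mathbb Z^3,C^\infty(S^2)).$$
The element $-1$ acts on this space by $-1$. Hence $H^1(\Sigma,V)=0$.

Every class in $H^1(\Gamma,V)$ is therefore represented by a cocycle $z$ vanishing on $\Sigma$. The braid relation gives
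$$(1-\tau+\tau^2)\,z(\tau')=0 .$$
On Fourier modes in $y$, the eigenvalues of $\tau$ are the numbers $e^{2\pi ika}$. None of them equals $e^{\pm i\pi/3}$. So $z=0$, and $H^1=0$.

**Step 3: nearby actions.** Let $Q(\theta)\in SO(3)$ be the rotation through $\theta$ about a fixed axis. Let $\theta_n$ be $2\pi$ times the fractional part of $k_na$. Discarding finitely many $n$, we can define $\psi_n>0$ by
$$\cos\psi_n=\frac{\cos\theta_n}{1-\cos\theta_n}.$$
Since $0<\theta_n-\pi/3<2\pi k_n^{-n}$, we have $\psi_n=O(k_n^{-n/2})$. Put $g_n=Q(-\theta_n)$, and let $g_n'$ be the rotation through the same angle about an axis tilted by $\psi_n$.

The corresponding unit quaternions $g,g'$ have equal real parts, and $\operatorname{Re}(gg')=\frac12$. Hence $(gg')^3=-1$. Also
$$\operatorname{Re}(gg'g)=\operatorname{Re}\big((2\operatorname{Re}(g)\,g-1)g'\big)=0,$$
so $(gg'g)^2=-1$. Comparing the two identities gives $gg'g=g'gg'$.

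Put
$$C_n(y)=Q(2\pi k_ny)\,g_n^{-1}g_n'\,Q(-2\pi k_ny).$$
Then $C_n(y)\ne1$ for all $y$. Moreover $\|C_n-1\|_{C^m}=O(k_n^{m-n/2})$, which tends to $0$ for every $m$.

Let $\Sigma$ act on $S^1\times S^2$ through its action on $y$, and let $\tau'$ act by
$$(y,\xi)\mapsto(y+a,\ C_n(y)\xi).$$
The substitution $\xi=Q(2\pi k_ny)\xi'$ turns $\tau$ and $\tau'$ into $(y+a,g_n\xi')$ and $(y+a,g_n'\xi')$. So the braid relation holds, and we obtain actions of $\Gamma$ of the form
$$\rho_n(\gamma)(y,\xi)=(\gamma y,\ \kappa_n(\gamma,y)\xi).$$
For each $\gamma$, the map $\kappa_n(\gamma,\cdot)$ tends to $1$ in $C^\infty$.

**Step 4: the sections.** Choose $\chi\in C_c^\infty(\widehat B)$ with $\sum_\gamma\chi(\gamma q)=1$. The matrix
$$\sum_\gamma\chi(\gamma q)\,\kappa_n(\gamma,y)$$
tends to $1$ in $C^\infty$ on compact sets. For large $n$, let $\Phi_n(q,y)\in SO(3)$ be the orthogonal factor in its polar decomposition. The cocycle identity for $\kappa_n$ shows that $\Phi_n$ is defined everywhere and satisfies
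$$\Phi_n(\gamma q,\gamma y)\,\kappa_n(\gamma,y)=\Phi_n(q,y). \tag{5.4}$$
Hence the $\mathfrak{so}(3)$-valued form $A=(d_q\Phi_n)\Phi_n^{-1}$ is $\Gamma$-invariant and tends to $0$ in $C^\infty$. It satisfies $\partial_iA_j-\partial_jA_i=[A_i,A_j]$.

For $A\in\mathfrak{so}(3)$, let $f_A$ be the linear Hamiltonian on $S^2$ of the vector field $\xi\mapsto A\xi$. Then $\{f_A,f_{A'}\}=-f_{[A,A']}$. Put
$$s_n=\sum_if_{A_i(q,y)}(\xi)\,dq^i .$$
Its components do not depend on $x$, so only the factor $S^2$ contributes to their brackets. By Lemma 4.1, $s_n$ is coisotropic, and $s_n\to0$ in $C^\infty$.

After lifting to $\widehat B$ and forgetting $x$, the characteristic leaves of $s_n$ are the sets $\{(q,y,\Phi_n(q,y)\xi):q\in\widehat B\}$. By (5.4), such a leaf can close up over $\gamma\in\Gamma$ only if $\rho_n(\gamma)$ fixes $(y,\xi)$.

**Step 5: inequivalence.** Let $\gamma_0=\tau^{-1}\tau'$. Since $\rho_0(\gamma_0)=\mathrm{id}$, every point of $S$ lies on a leaf-wise loop projecting to the free homotopy class of $\gamma_0$ in $B$. A symplectomorphism homotopic to the identity would transfer this property to the graph of $s_n$. Then every point of $S^1\times S^2$ would be fixed by $\rho_n(\gamma)$ for some conjugate $\gamma$ of $\gamma_0$.

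However, $\rho_n(\gamma_0)$ fixes only two points over each $y$. The union of the fixed sets of its countably many conjugates therefore has measure zero. This is a contradiction. ∎

## Appendix A. The cohomology of the group (5.1)

**Proposition A.1.** *In the notation of §5.1, $\Lambda$ is dense in $SU(4)$ and $\Lambda\times\Lambda$ has property (T). There is a closed manifold $B$ with $\pi_1(B)=\Gamma$ and $\pi_2(B)=0$. Moreover $H^2(\Gamma,V)=0$.*

*Proof.* Put $\lambda=(3+4i)/5$, which is not a root of unity. In each pair of coordinates, $\Lambda$ contains $\operatorname{diag}(\lambda,\bar\lambda)$ and the real rotation through $\arg\lambda$. Its closure therefore contains circles which generate $SU(4)$.

The prime $5$ splits in $\mathbb Q(i)$, and $SU(4)$ is compact. By the Borel–Harish-Chandra theorem, $\Lambda$ is a cocompact lattice in $SL_4(\mathbb Q_5)$. It acts properly and cocompactly on the Bruhat–Tits building, so it is of type $F_\infty$.

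Garland's theorem [Ga], in the form stated in [BS, §1], says that a lattice in $SL_n(\mathbb Q_p)$ has vanishing cohomology in degrees $1,\dots,n-2$ with coefficients in every unitary representation. For $\Lambda$ this gives vanishing in degrees $1$ and $2$. By the Hochschild–Serre spectral sequence, the same holds for $\Lambda\times\Lambda$, $\Lambda_1$ and $\Lambda_2$. In particular these groups have property (T).

Let $\Gamma'$ be the HNN extension of $\Lambda\times\Lambda$ with stable letters $b_1,b_2$ centralizing $\Lambda_1,\Lambda_2$. The subgroup generated by $F$ and $b_1b_2$ is isomorphic to $F\times\mathbb Z$, and
$$\Gamma=\Gamma'*_{F\times\langle c^2\rangle}(F\times\langle c\rangle).$$
All vertex and edge groups are of type $F_\infty$, hence so is $\Gamma$. Embed a finite $3$-skeleton of a $K(\Gamma,1)$ in $\mathbb R^8$, and let $B$ be the boundary of a smooth regular neighborhood. By general position, $\pi_1(B)=\Gamma$ and $\pi_2(B)=0$.

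Now take coefficients in $\mathcal H=L^2(N)$. The Mayer–Vietoris sequence
$$H^1(\Lambda_1)\oplus H^1(\Lambda_2)\to H^2(\Gamma')\to H^2(\Lambda\times\Lambda)$$
gives $H^2(\Gamma')=0$. Since $c$ acts trivially, the restriction map
$$H^1(F\times\langle c\rangle)\to H^1(F\times\langle c^2\rangle)$$
is multiplication by $2$ on $\mathcal H^F$, and so it is onto. Also $H^2(F\times\langle c\rangle)=0$. The Mayer–Vietoris sequence of the amalgam now gives $H^2(\Gamma,\mathcal H)=0$.

It remains to pass to smooth coefficients. Compute cohomology with a free resolution of finite type. The cochain spaces are then finite powers of $\mathcal H$, and the differentials are bounded operators. They commute with the spectral projections of the Laplacian of $N$, because $\Gamma$ acts by isometries.

By the open mapping theorem, the map sending a $2$-cocycle to its primitive of least norm is bounded. It also commutes with the spectral projections. It is therefore bounded in every Sobolev norm, and takes smooth cocycles to smooth primitives. ∎

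## Appendix B. Proof of Theorem 3.7

We use a Nash–Moser iteration. The standard estimates for smoothing, interpolation, flows, composition and inversion can be found in [Ha, Part II] and [Ma].

Fix a compactly supported function $\chi$ on $NS$ equal to $1$ near $S$. For $\lambda\in\Omega^0$, let $\phi_\lambda$ be the time-one Hamiltonian flow of $\chi\pi^*\lambda$. Suppose that $\eta=\|s\|_1+\|\lambda\|_2$ is small. Then $\phi_\lambda$ maps the graph of $s$ to the graph of
$$\lambda*s=\phi_\lambda\circ s\circ g^{-1},\qquad g=\pi\circ\phi_\lambda\circ s .$$
The standard estimates give
$$\|\lambda*s\|_k\le C_k(1+\|s\|_k+\|\lambda\|_{k+1}). \tag{B.1}$$
In local coordinates,
$$\phi_\lambda(x,s(x))=(x,s(x))+X_{\pi^*\lambda}(x,0)+O(\eta^2),\qquad g(x)=x+O(\eta).$$
Since $\|s+\delta\lambda\|_1=O(\eta)$, it follows that
$$\|\lambda*s-s-\delta\lambda\|_0\le C\eta^2. \tag{B.2}$$

Put $a=r+2$, and let $s$ be coisotropic with $\|s\|_a$ small. Then $\delta s=-R(s)$, so $\|h_2\delta s\|_0\le C\|s\|_a^2$. Let $\mathsf S_T$, for $T\ge1$, be smoothing operators satisfying
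$$\|\mathsf S_Tu\|_k\le CT^{k-j}\|u\|_j,\qquad\|u-\mathsf S_Tu\|_j\le CT^{j-k}\|u\|_k\qquad(j\le k).$$
Put $\lambda=-\mathsf S_Th_1s$ and $s'=\lambda*s$. The section $s'$ is again coisotropic. We have $\|\lambda\|_k\le C_k\|s\|_{k+r}$ and
$$s+\delta\lambda=h_2\delta s+\delta(1-\mathsf S_T)h_1s .$$
So (B.1) and (B.2) give, for $k\ge a$,
$$\|s'\|_0\le C\|s\|_a^2+C_kT^{a-k}\|s\|_k,\qquad 1+\|s'\|_k\le C_kT^a(1+\|s\|_k). \tag{B.3}$$

Put $l=32a^2$ and $T_{n+1}=T_n^{3/2}$, with $T_0$ large. Start from a coisotropic section $s_0$ with $\|s_0\|_l\le T_0^{-1}$. Define $\lambda_n$ and $s_{n+1}$ from $s_n$ as above, using $T=T_n$. We show by induction that
$$\|s_n\|_0\le T_n^{-1},\qquad 1+\|s_n\|_l\le T_n^{3a}.$$
These inequalities hold for $n=0$. If they hold for $n$, interpolation gives $\|s_n\|_a\le CT_n^{-7/8}$, so the next step is defined. By (B.3),
$$\|s_{n+1}\|_0\le CT_n^{-7/4}\le T_{n+1}^{-1},\qquad 1+\|s_{n+1}\|_l\le CT_n^{4a}\le T_{n+1}^{3a},$$
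provided $T_0$ is large enough. This completes the induction.

For any $k\ge a$, put $w_n=(1+\|s_n\|_k)T_n^{-3a}$. By (B.3), $w_{n+1}\le C_kT_n^{-a/2}w_n$, so the sequence $w_n$ is bounded. Interpolating between $\|s_n\|_0$ and a sufficiently high norm, we obtain
$$\|s_n\|_k+\|\lambda_n\|_k=O(T_n^{-1/2})\qquad\text{for every }k.$$

Finally, run the flow of $\chi\pi^*\lambda_n$ during the time interval $[1-2^{-n},1-2^{-n-1}]$, reparametrized by a rescaled copy of a fixed bump function. Since $2^{mn}\|\lambda_n\|_k\to0$ for all $m$ and $k$, the resulting time-dependent Hamiltonian is smooth on $[0,1]$. It is compactly supported. At time $1-2^{-n}$ its flow maps the graph of $s_0$ to the graph of $s_n$. At time $1$ it therefore maps the graph of $s_0$ to $S$. ∎
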